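\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Generalized Paley Graphs]{Generalized Paley Graphs without Large Complete Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_k(q)$ be the graph on $\F_q$ in which two elements are adjacent when they differ by a non-zero $k$-th power. A random graph of the same order and density has clique number about $2\log q/\log k$, but the known upper bounds for $G_k(q)$ are exponential in this quantity. We prove a quadratic bound in the large field limit. Fix $n$ and $d$, and let $q=Q^n$ and $k=(Q-1)/d$. We show that every complete subgraph of $G_k(q)$ of order at least $20n^2$ lies in an affine image of a subfield of bounded size, and that the order of magnitude $n^2$ is best possible. Consequently, there are infinitely many graphs $G_k(q)$ with $q\geq k^{\lfloor\sqrt{2m/3}\rfloor}$ and no complete subgraph of order $m$. The exponent previously available was logarithmic in $m$. We also give an infinite family of triangle-free graphs $G_k(q)$ with $q>0.48\,k^3$, whose first member is the graph of Greenwood and Gleason on $16$ vertices.
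\end{abstract}

\maketitle

\section{Introduction}\label{sec_Intro}
In 1955, Greenwood and Gleason \cite{GG} proved that $R(3,3,3)=17$. For the lower bound they colored each pair of elements of $\F_{16}$ by the cubic character of its difference, and observed that no triangle is monochromatic. Their color classes are examples of the \emph{generalized Paley graphs} of Lim and Praeger \cite{LP}. For a prime power $q$ and a divisor $k\geq2$ of $q-1$, write $S_k$ for the group of $k$-th powers in $\F_q^*$. We call the pair $(k,q)$ \emph{admissible} if $-1\in S_k$. In that case, joining $a,b\in\F_q$ whenever $a-b\in S_k$ defines a graph $G_k(q)$. The Paley graphs are the graphs $G_2(q)$.

Write $\mathcal{K}_m(G)$ for the number of complete subgraphs of order $m$ in a graph $G$, and $\omega(G)$ for the clique number of $G$. Dawsey and McCarthy \cite{DM} expressed $\mathcal{K}_3(G_k(q))$ and $\mathcal{K}_4(G_k(q))$ in terms of Jacobi sums and finite field hypergeometric functions. For $k\leq6$, they used these formulae to search for the largest $q$ at which the counts vanish, since each such $q$ gives a lower bound for a Ramsey number. The underlying question is how large $q$ can be, in terms of $k$ and $m$, if $\mathcal{K}_m(G_k(q))=0$. Equivalently, how small can $\omega(G_k(q))$ be?

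Put $n=\log q/\log k$. Comparison with random graphs suggests that, unless a large subfield interferes, $\omega(G_k(q))$ is bounded by a polynomial in $n$. For $k=2$ and $q$ prime this is a well-known conjecture. The bounds that have been proved are exponential in $n$. For primes $p$, Hanson and Petridis \cite{HP} showed that $\omega(G_2(p))\leq\sqrt{p/2}+1$, and Cochrane \cite{C} recently obtained $\omega(G_2(p))=O(p^{2/5})$.

The same gap is present in the large field limit, where $q=Q^n$ and $k=(Q-1)/d$, with $n$ and $d$ fixed and $Q$ growing. When $d=1$, these graphs are the Cayley versions of the norm graphs of Koll\'ar, R\'onyai and Szab\'o \cite{KRS}, who proved that they contain no $K_{n,n!+1}$. A standard rank argument, recalled in Section \ref{sec_Prelim_Norms}, gives $\omega\leq2^n+1$ in this case. For $d=2$ and large primes $Q$, Boutros, Cascudo, Cramer, van Gent and Xing \cite[\S4]{BCCGX} give an exponential bound which is also independent of $Q$. Their work is motivated by sets whose differences are all units, which were studied in number fields by Lenstra \cite{L}.

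The purpose of this paper is to prove a polynomial bound in the large field limit. The bound is quadratic, its only exceptions come from subfields of bounded size, and it is sharp up to a constant factor. We also construct triangle-free generalized Paley graphs which are far larger than the random model predicts. Our method requires $k$ to be large in terms of $n$. It gives nothing new for fixed $k$, and so leaves the conjecture for the Paley graphs themselves open.

\section{Statement of Results}\label{sec_Results}
We treat complete subgraphs of large order first, and then triangles. To measure how large $q$ can be, for $m\geq3$ we define
\begin{equation*}
\theta_m:=\limsup\frac{\log q}{\log k},
\end{equation*}
taken as $k\to\infty$ over all admissible pairs $(k,q)$ with $\mathcal{K}_m(G_k(q))=0$.

\subsection{Complete Subgraphs of Large Order}\label{sec_Results_Large}
Throughout this subsection $n\geq2$ and $d\geq1$ are integers, $Q=p^f\equiv1\pmod d$ is a power of a prime $p$, and
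\begin{equation}\label{for_Setup}
q=Q^n,\qquad k=\frac{Q-1}{d}.
\end{equation}
We assume that $(k,q)$ is admissible. Our main result is the following.

\begin{theorem}\label{thm_Main1}
There is a constant $c$, depending only on $n$ and $d$, with the following property. The vertex set of every complete subgraph of $G_k(q)$ of order at least $20n^2$ is contained in a set $a+bF$, where $a,b\in\F_q$ and $F$ is a subfield of $\F_q$ with at most $c$ elements.
\end{theorem}
\noindent
The subfields cannot be left out. If $p=2$, $d=1$ and $\gcd(f,n)=1$, then $\F_{2^n}$ spans a complete subgraph of order $2^n$. Theorem \ref{thm_Main1} combines two more precise statements. The first holds in every characteristic.

\begin{theorem}\label{thm_Main2}
Let $m=\lceil3n^2/2\rceil$ and $B=(nd)^{nm}$. If a complete subgraph of $G_k(q)$ has order at least $m$ and contains $0$ and $1$, then each of its vertices has degree at most $B$ over $\F_p$.
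\end{theorem}
\noindent
The second says that there are no exceptions at all in large characteristic.

\begin{theorem}\label{thm_Main3}
There is a constant $p_0$, depending only on $n$ and $d$, such that $\omega(G_k(q))<20n^2$ whenever $p>p_0$.
\end{theorem}
\noindent
In small characteristic, the exceptions can be removed by the choice of $f$.

\begin{cor}\label{cor_Fixedp}
Let $d\leq n$, let $B$ be as in Theorem \ref{thm_Main2}, and let $s$ be an integer with $2^s\geq B$. If $n^s$ divides $f$, then $\omega(G_k(q))<3n^2/2$.
\end{cor}
\noindent
The random model predicts a clique number of about $2n$. Nevertheless, no bound of smaller order than $n^2$ holds in this generality.

\begin{theorem}\label{thm_Sharp}
Let $r$ be a prime power, $n=r+1$ and $d=r-1$, and let $Q>r$ be a power of $r$. Then there are $Q+1$ elements $z\in\F_q\setminus\F_r$ such that $\F_r+\F_rz$ spans a complete subgraph of $G_k(q)$. In particular,
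\begin{equation*}
\omega(G_k(q))\geq(n-1)^2.
\end{equation*}
\end{theorem}
\noindent
For large $Q$, most of these $z$ lie in no subfield of bounded size. So neither the constant $20$ in Theorem \ref{thm_Main1} nor the constant $3/2$ in Corollary \ref{cor_Fixedp} can be replaced by a constant less than $1$. For the vanishing of $\mathcal{K}_m(G_k(q))$ we obtain the following.

\begin{cor}\label{cor_Theta}
For all $m\geq6$,
\begin{equation*}
\big\lfloor\sqrt{2m/3}\big\rfloor\leq\theta_m\leq2m-2.
\end{equation*}
\end{cor}
\noindent
The upper bound is a classical consequence of Weil's theorem and holds for all $m\geq3$. The lower bound should be compared with the bound $\theta_m\geq\log_2m-O(1)$ given by the rank argument.

\subsection{Complete Subgraphs of Order Three}\label{sec_Results_Three}
A random subset of $\F_q$ of density $1/k$ contains about $q/k^2$ solutions of $x+y=1$. One would therefore expect $G_k(q)$ to contain triangles once $q$ is somewhat larger than $k^2$. Over prime fields, Alon and Bourgain \cite{AB} found sum-free subgroups of order $\gg p^{1/3}$, which corresponds to $p\gg k^{3/2}$. Over prime power fields, we can go well beyond $k^2$ by iterating the following result.

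\begin{theorem}\label{thm_Main4}
Let $(k,q)$ be admissible with $\mathcal{K}_3(G_k(q))=0$, and let $k'=\gcd(2,q-1)\,k\,(q+1)$. Then $(k',q^4)$ is admissible and $\mathcal{K}_3(G_{k'}(q^4))=0$.
\end{theorem}

\begin{cor}\label{cor_Triangles}
For $s\geq1$, let $q=2^{4^s}$ and $k=\prod_{i=0}^{s-1}(2^{4^i}+1)$. Then
\begin{equation*}
\mathcal{K}_3(G_k(q))=0\qquad\textup{and}\qquad q>0.48\,k^3.
\end{equation*}
In particular $3\leq\theta_3\leq4$. Moreover, in every characteristic $p\geq5$ there is an infinite family of triangle-free graphs $G_k(q)$ with $q=k^{3-o(1)}$.
\end{cor}
\noindent
The first three pairs $(k,q)$ in characteristic $2$ are $(3,2^4)$, $(51,2^{16})$ and $(3342387,2^{64})$. In characteristic $3$ the prime field always spans a triangle.

\section{Preliminaries}\label{sec_Prelim}

\subsection{Norm Equations}\label{sec_Prelim_Norms}
Let $k$ and $q$ be as in (\ref{for_Setup}), and let $N(x)=\prod_{i=1}^nx^{Q^i}$ be the norm from $\F_q$ to $\F_Q$. Since $(q-1)/k=d(q-1)/(Q-1)$,
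\begin{equation}\label{for_Sk}
S_k=\{x\in\F_q\mid N(x)^d=1\}.
\end{equation}
Expanding the product shows that any matrix $(N(x-y))_{x,y}$ has rank at most $2^n$. If $d=1$ and $x,y$ run over a complete subgraph of order $m$, then this matrix has zeros on the diagonal and ones elsewhere, so its rank is at least $m-1$. This gives the bound $2^n+1$ quoted in Section \ref{sec_Intro}.

Following \cite{KRS}, we treat the conjugates of a vertex as independent variables. For a field $F$ and $m\geq3$, let $Z_m(F)$ be the set of arrays $(x_{i,a})\in F^{n\times m}$ such that
\begin{equation}\label{for_Z}
x_{i,1}=0,\quad x_{i,2}=1\quad(1\leq i\leq n),\qquad
\prod_{i=1}^n(x_{i,a}-x_{i,b})^d=1\quad(1\leq b<a\leq m).
\end{equation}
These equations have integer coefficients and do not involve $Q$. The next lemma is immediate from (\ref{for_Sk}).

\begin{lemma}\label{lem_Point}
If $x_1=0,\ x_2=1,\ x_3,\dots,x_m$ span a complete subgraph of $G_k(q)$, then $(x_a^{Q^i})_{i,a}\in Z_m(\F_q)$.
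\end{lemma}
\noindent
If $x_1x_2$ is an edge, then $x\mapsto(x-x_1)/(x_2-x_1)$ is an automorphism of $G_k(q)$. So any complete subgraph with at least two vertices can be moved by an affine map to one containing $0$ and $1$.

We will use three standard results.

\begin{prop}[B\'ezout's inequality, see \cite{He}]\label{prop_Bezout}
If a set of polynomials of degree at most $D\geq1$ in $t$ variables has finitely many common zeros over an algebraically closed field, then it has at most $D^t$ of them.
\end{prop}

\begin{prop}[{\cite[Lem I.1.8]{ST}}]\label{prop_Energy}
Let $\mu$ be the difference of two compactly supported positive measures on $\C$ with equal mass and finite logarithmic energy. Then
$-\iint\log|x-y|\,d\mu(x)\,d\mu(y)\geq0$.
\end{prop}

\begin{prop}[Weil, {\cite[Thm 5.41]{LN}}]\label{prop_Weil}
Let $\chi$ be a multiplicative character of $\F_q$ of order $k\geq2$, and let $g\in\F_q[X]$ be monic, not a $k$-th power, and have $t$ distinct roots. Then $|\sum_{x\in\F_q}\chi(g(x))|\leq(t-1)\sqrt q$.
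\end{prop}

\subsection{Points on the Projective Line}\label{sec_Prelim_Line}
In this subsection and the next section, $F$ is one of the following:
\begin{itemize}
\item a field with a non-trivial non-archimedean absolute value, in which case we put $\kappa=0$; or
\item the field $\C$ with its usual absolute value, in which case we put $\kappa=1$.
\end{itemize}
Let $I$ be an index set of size $M\geq4$. Sums over $a\neq b$ run over ordered pairs from $I$. We call a family $\psi=(\psi_a)_{a\in I}$ of unit vectors in $\R^3$ \emph{balanced} if $\sum_a\psi_a=0$. For a balanced family and any real numbers $\gamma_a$,
\begin{equation}\label{for_Gauge}
\sum_{a\neq b}(\gamma_a+\gamma_b)\langle\psi_a,\psi_b\rangle=-2\sum_a\gamma_a .
\end{equation}

The next lemma centers a configuration of points and records what we need to know about its logarithmic distances. Over $\C$, the centering is the conformal normalization used by Hersch \cite{H}, and part (c) rests on Onsager's device of spreading point charges over disjoint circles \cite{O}.

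\begin{lemma}\label{lem_Local}
Let $v_a\in F^2$, $a\in I$, be pairwise linearly independent. Then there are real numbers $\gamma_a$, a balanced family $w$, and an at most two-to-one map $\nu:I\to I$ without fixed points, such that the function
\begin{equation*}
L(a,b):=\gamma_a+\gamma_b-\log|\det(v_a,v_b)|\qquad(a\neq b)
\end{equation*}
has the following properties.
\begin{enumerate}[\bf (a)]
\item $L(a,b)\geq0$.
\item $L(a,b)\leq L(a,b)\langle w_a,w_b\rangle+\kappa/e$.
\item For every balanced family $\psi$,
\begin{equation*}
\sum_{a\neq b}L(a,b)\langle\psi_a,\psi_b\rangle\geq-\sum_aL(a,\nu(a))-2\kappa M.
\end{equation*}
\item If $F=\C$ and $M\geq6$, then $\sum_{a\neq b}L(a,b)\langle w_a,w_b\rangle\geq M(M-6)/9$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give $F^2$ the maximum norm if $\kappa=0$ and the Hermitian norm if $\kappa=1$. In each case we will choose $g\in GL_2(F)$ and vectors $u_a$ of norm one proportional to $gv_a$. We then put
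\begin{equation*}
\delta(a,b):=|\det(u_a,u_b)|,\qquad L(a,b):=-\log\delta(a,b),\qquad D(a):=\max_{b\neq a}L(a,b).
\end{equation*}
Whatever these choices are, $L$ has the required form, and (a) holds because $\delta\leq1$. The identity
\begin{equation*}
\det(u_a,u_c)\,u_b=\det(u_b,u_c)\,u_a+\det(u_a,u_b)\,u_c
\end{equation*}
shows that $\delta$ is a metric on $I$, and an ultrametric if $\kappa=0$.

The map $\nu$ is constructed in the same way in both cases. Choose a $\delta$-nearest neighbor for each element of $I$. For each $b$, list the elements whose chosen neighbor is $b$ as $a_1,a_2,\dots$, in order of non-decreasing distance from $b$. Put $\nu(a_1)=b$, and $\nu(a_j)=a_{j-1}$ for $j\geq2$. An element $c$ has at most two preimages, namely the first element of its own list and its successor in the list containing it. Also $\delta(a_j,\nu(a_j))\leq2^\kappa\delta(a_j,b)$, so
\begin{equation}\label{for_Dnu}
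D(a)\leq L(a,\nu(a))+\kappa\log2\qquad(a\in I).
\end{equation}

\noindent\underline{Case 1 ($\kappa=0$):}
As $F$ is infinite, after a change of basis and a rescaling of each vector we may assume that $v_a=(y_a,1)$. Take a closed ball of least radius which is centered at one of the $y_a$ and contains more than $M/2$ of them. Its radius is one of the distances $|y_a-y_b|$, so after an affine change of variable it is the ball $|y|\leq1$. Put $u_a=(y_a,1)$ if $|y_a|\leq1$, and $u_a=(1,1/y_a)$ otherwise.

The relation $\delta(a,b)<1$ is an equivalence relation. Each class consists either of all the points outside the closed unit ball, or of the points in one open ball of radius $1$. By the choice of the ball, every class has at most $M/2$ elements. As long as there are four or more classes, merge the two smallest. We end with two or three groups, each of size at most $M/2$, so their sizes are the side lengths of a possibly degenerate triangle. Hence there is a balanced family $w$ which is constant on each group. If $L(a,b)>0$ then $w_a=w_b$, which gives (b).

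For $t\geq0$, the relation $\delta(a,b)<e^{-t}$ is also an equivalence relation. Summing over its classes $C$ with at least two elements, we get
\begin{equation*}
\sum_{\substack{a\neq b\\L(a,b)>t}}\langle\psi_a,\psi_b\rangle
=\sum_C\Big(\Big\|\sum_{a\in C}\psi_a\Big\|^2-|C|\Big)\geq-\#\{a\mid D(a)>t\}.
\end{equation*}
Integrating over $t\geq0$ and applying (\ref{for_Dnu}) gives (c).

\medskip
\noindent\underline{Case 2 ($\kappa=1$):}
Consider $\sum_a\log\|gv_a\|$ as a function of $g\in SL_2(\C)$. If $g$ has singular values $\sigma\geq\sigma^{-1}$, then $\|gv_a\|\gg\sigma^{-1}$ for every $a$, and $\|gv_a\|\gg\sigma$ for all but at most one $a$, where the implied constants depend only on the $v_a$. So the function is at least $(M-2)\log\sigma-O(1)$, and it attains a minimum at some $g$. Put $u_a=gv_a/\|gv_a\|$.

Differentiating along $\exp(tH)g$ shows that $\sum_au_a^*Hu_a=0$ for every traceless Hermitian matrix $H$. Let $w_a=(u_a^*H_ju_a)_{j=1,2,3}$, where $H_1,H_2,H_3$ are the Pauli matrices. Then $w$ is a balanced family, and
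\begin{equation*}
s_{ab}:=\langle w_a,w_b\rangle=1-2\,\delta(a,b)^2.
\end{equation*}
Thus $L(a,b)(1-s_{ab})=-\delta^2\log\delta^2\leq1/e$, which is (b).

For (d), note that $L(a,b)=\frac12\log2-\frac12\log(1-s_{ab})$, and that $-s\log(1-s)\geq s^2\log2$ for $-1\leq s<1$. We have $\sum_{a\neq b}s_{ab}=-M$. The symmetric $3\times3$ matrix $\sum_aw_aw_a^{T}$ has trace $M$, so the sum of the squares of its entries, which equals $\sum_{a,b}s_{ab}^2$, is at least $M^2/3$. Therefore
\begin{equation*}
\sum_{a\neq b}L(a,b)\,s_{ab}\geq\frac{\log2}{2}\Big(\frac{M^2}{3}-2M\Big)\geq\frac{M(M-6)}{9}.
\end{equation*}

It remains to prove (c). Applying one element of $SU(2)$ to all the $u_a$ does not change $L$. Let $\rho_a\geq1$ be the reciprocal of the absolute value of the second coordinate of $u_a$. After a Haar random element of $SU(2)$ is applied, $\rho_a^{-2}$ is uniform on $[0,1]$, so $\log\rho_a$ has mean $1/2$. We may therefore assume that $\sum_a\log\rho_a\leq M/2$. Let $y_a\in\C$ be the first coordinate of $u_a$ divided by the second, and let $r_a=\frac12\rho_ae^{-D(a)}$. Then
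\begin{equation*}
|y_a-y_b|=\rho_a\rho_b\,\delta(a,b)\geq2r_a\qquad(b\neq a),
\end{equation*}
so the open discs with centers $y_a$ and radii $r_a$ are disjoint. Let $\mu_a$ be the uniform probability measure on the boundary of the $a$-th disc. By the mean value property, $\iint\log|x-y|\,d\mu_a\,d\mu_b$ equals $\log|y_a-y_b|$ if $a\neq b$, and $\log r_a$ if $a=b$. Applying Proposition \ref{prop_Energy} to each of the three coordinates of $\sum_a\psi_a\mu_a$ and adding, we get
\begin{equation*}
-\sum_{a\neq b}\log|y_a-y_b|\,\langle\psi_a,\psi_b\rangle\geq\sum_a\log r_a.
\end{equation*}
Since $L(a,b)=\log\rho_a+\log\rho_b-\log|y_a-y_b|$, it follows from (\ref{for_Gauge}) that
\begin{equation*}
\sum_{a\neq b}L(a,b)\langle\psi_a,\psi_b\rangle\geq\sum_a(\log r_a-2\log\rho_a)\geq-\sum_aD(a)-\big(\log2+\tfrac12\big)M.
\end{equation*}
Now (c) follows from (\ref{for_Dnu}), as $2\log2+\frac12<2$.
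\end{proof}

\section{An Energy Inequality and Proofs of Theorems \ref{thm_Main1}--\ref{thm_Main3}}\label{sec_Energy}
We now apply Lemma \ref{lem_Local} to all $n$ rows of a point of $Z_m(F)$. The norm equations force the $n$ logarithmic energies of a balanced family to have a non-positive sum. We test this on the family attached to one row. That row has large energy, while part (c) of the lemma limits how negative the other energies can be. In the non-archimedean case, the result can be viewed as a weighted and nested analogue of Bose's inequality for resolvable designs \cite{B}.

\begin{prop}\label{prop_Key}
Let $n\geq2$ and $d\geq1$.
\begin{enumerate}[\bf (a)]
\item If $F$ is non-archimedean and $m\geq3n^2/2$, then every $(x_{i,a})\in Z_m(F)$ satisfies $|x_{i,a}-x_{i,b}|=1$ for all $i$ and all $a\neq b$.
\item If $m\geq20n^2$, then $Z_m(\C)$ is empty.
\end{enumerate}
\end{prop}

\begin{proof}
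Let $(x_{i,a})\in Z_m(F)$. We adjoin a point at infinity. Put $I=\{0,1,\dots,m\}$ and $M=m+1$, and let $v_{i,0}=(1,0)$ and $v_{i,a}=(x_{i,a},1)$ for $a\geq1$. By (\ref{for_Z}),
\begin{equation*}
\prod_{i=1}^n|\det(v_{i,a},v_{i,b})|=1\qquad(a,b\in I,\ a\neq b).
\end{equation*}
In particular, for each $i$ the vectors $v_{i,a}$ are pairwise linearly independent. Let $\gamma_{i,a}$, $w_i=(w_{i,a})_a$, $\nu_i$ and $L_i$ be given by Lemma \ref{lem_Local}, and put
\begin{equation*}
\alpha_a:=\sum_{i=1}^n\gamma_{i,a},\qquad\Sigma:=\sum_{a\in I}\alpha_a,\qquad E_i:=\sum_{a\neq b}L_i(a,b)\langle w_{i,a},w_{i,b}\rangle.
\end{equation*}
Then
\begin{equation}\label{for_Design}
\sum_{i=1}^nL_i(a,b)=\alpha_a+\alpha_b\qquad(a\neq b),
\end{equation}
and so
\begin{equation}\label{for_Total}
\sum_{i=1}^n\sum_{a\neq b}L_i(a,b)=2m\Sigma.
\end{equation}
Since the $L_i$ are non-negative, we have $\Sigma\geq0$ and $0\leq L_i(a,b)\leq\alpha_a+\alpha_b$.

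We first show that, for each $j$,
\begin{equation}\label{for_Neighbors}
\sum_aL_j(a,\nu_j(a))\leq\sum_a\big(\alpha_a+\alpha_{\nu_j(a)}\big)\leq3\Sigma.
\end{equation}
Only the second inequality needs proof. As $\nu_j$ is at most two-to-one, $2\Sigma-\sum_a\alpha_{\nu_j(a)}$ is a sum of $M\geq4$ terms $\alpha_c$, in which each index $c$ occurs at most twice. Because $\alpha_a+\alpha_b\geq0$ for $a\neq b$, at most one $\alpha_c$ is negative, and if one is, then each of the others is at least $|\alpha_c|$. So this sum is non-negative, as required.

Now fix $i$. By (\ref{for_Design}) and (\ref{for_Gauge}),
\begin{equation*}
\sum_{j=1}^n\sum_{a\neq b}L_j(a,b)\langle w_{i,a},w_{i,b}\rangle=-2\Sigma\leq0.
\end{equation*}
The term $j=i$ is $E_i$. By Lemma \ref{lem_Local}(c) and (\ref{for_Neighbors}), every other term is at least $-3\Sigma-2\kappa M$. Hence
\begin{equation}\label{for_Ei}
E_i\leq(n-1)(3\Sigma+2\kappa M).
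\end{equation}
Combining (\ref{for_Total}), Lemma \ref{lem_Local}(b) and (\ref{for_Ei}), we obtain
\begin{equation}\label{for_Main}
2m\Sigma\leq n(n-1)(3\Sigma+2\kappa M)+\frac{\kappa\,nmM}{e}.
\end{equation}

(a) Here $\kappa=0$ and $2m>3n(n-1)$, so (\ref{for_Main}) gives $\Sigma=0$. By (\ref{for_Total}) all the $L_i$ vanish, that is, $\log|\det(v_{i,a},v_{i,b})|=\gamma_{i,a}+\gamma_{i,b}$. Taking $b=0$ shows that $\gamma_{i,a}=-\gamma_{i,0}$ for all $a\geq1$. So, for each $i$, the distances $|x_{i,a}-x_{i,b}|$ are all equal. Their common value is $|x_{i,2}-x_{i,1}|=1$.

(b) Here $\kappa=1$. Dividing (\ref{for_Main}) by $m\geq20n^2$ gives
\begin{equation*}
2\Sigma\leq\frac{3\Sigma}{20}+\frac{M}{10}+\frac{nM}{e}.
\end{equation*}
As $n\geq2$, it follows that $\Sigma\leq nM/4$. Then Lemma \ref{lem_Local}(d) and (\ref{for_Ei}) give
\begin{equation*}
\frac{M(M-6)}{9}\leq E_1\leq n\Big(\frac{3nM}{4}+2M\Big)\leq\frac74\,n^2M.
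\end{equation*}
So $M\leq\frac{63}{4}n^2+6<20n^2$, which is a contradiction.
\end{proof}

The use of valuations to show that a system of norm equations has finitely many solutions goes back to \cite{KRS}. There a single vertex varies and its neighbors are held fixed. Proposition \ref{prop_Key} allows all the vertices to vary at once.

\begin{proof}[Proof of Theorem \ref{thm_Main2}]
We claim that $Z_m(\overline{\F}_p)$ is finite. If not, this affine variety contains an irreducible curve. Let $F$ be the function field of the curve. The coordinate functions form a point of $Z_m(F)$, and at least one of them, say $x_{i,a}$, is not constant. It has a pole at some place of $F$. For the corresponding absolute value, $|x_{i,a}-x_{i,1}|=|x_{i,a}|>1$. This contradicts Proposition \ref{prop_Key}(a) and proves the claim.

The equations (\ref{for_Z}) have degree at most $nd$ and involve $nm$ variables. So $Z_m(\overline{\F}_p)$ has at most $B$ points, by Proposition \ref{prop_Bezout}. The Frobenius map $x\mapsto x^p$ permutes these points, so all their coordinates have degree at most $B$ over $\F_p$. Finally, each vertex of the given complete subgraph lies in a complete subgraph of order $m$ containing $0$ and $1$. By Lemma \ref{lem_Point}, it is a coordinate of a point of $Z_m(\overline{\F}_p)$.
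\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_Main3}]
Let $m=20n^2$. By Proposition \ref{prop_Key}(b) and the Nullstellensatz, the polynomials defining $Z_m$ generate the unit ideal over $\mathbb{Q}$. So the ideal they generate over $\mathbb{Z}$ contains a positive integer $p_0$, which depends only on $n$ and $d$. If $p>p_0$, then $Z_m(\F_q)$ is empty. By Lemma \ref{lem_Point} and the remark following it, $\mathcal{K}_m(G_k(q))=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_Main1}]
Suppose $G_k(q)$ has a complete subgraph of order at least $20n^2$. Then $p\leq p_0$, by Theorem \ref{thm_Main3}. Move the subgraph by an affine map so that it contains $0$ and $1$. By Theorem \ref{thm_Main2}, its vertices then generate a field whose degree over $\F_p$ divides $B!$. So we may take $c=p_0^{B!}$.
\end{proof}

\section{Proofs of Theorem \ref{thm_Sharp} and Corollaries \ref{cor_Fixedp} and \ref{cor_Theta}}\label{sec_Sharp}

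\begin{proof}[Proof of Theorem \ref{thm_Sharp}]
By (\ref{for_Sk}), $S_k=\{x\mid N(x)\in\F_r^*\}$. This group contains $\F_r^*$, so $(k,q)$ is admissible.

Multiplication by a generator of $\F_{r^2}^*$ induces a M\"obius transformation
\begin{equation*}
T(X)=\frac{t_1X+t_2}{t_3X+t_4}\in PGL_2(\F_r)
\end{equation*}
of order $n=r+1$ which permutes the points of $\mathbb{P}^1(\F_r)$ in a single cycle. In particular $t_3\neq0$. The polynomial
\begin{equation*}
P(X)=X^Q(t_3X+t_4)-(t_1X+t_2)
\end{equation*}
has derivative $t_3X^Q-t_1$, and at a root of this derivative it takes the value $(t_1t_4-t_2t_3)/t_3\neq0$. So $P$ has $Q+1$ distinct roots. Let $z$ be one of them. Then $z^Q=T(z)$, and hence $z^{Q^i}=T^i(z)$ for all $i$. Therefore $z\in\F_q$. Also $z\notin\F_r$, since $T$ fixes no point of $\F_r$.

For $u\in\F_r$, consider the rational function $\prod_{i=1}^n(T^i(X)-u)\in\F_r(X)$. The zeros of its factors run once through $\mathbb{P}^1(\F_r)$, and so do their poles. Hence it is a constant in $\F_r^*$. Evaluating at $z$ gives $N(z-u)\in\F_r^*$, so $z-u\in S_k$. It follows that every non-zero element of the additive group $\F_r+\F_rz$ lies in $S_k$. This group has $r^2=(n-1)^2$ elements.
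\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_Fixedp}]
Suppose there is a complete subgraph of order at least $3n^2/2$. We may assume that it contains $0$ and $1$. Let $x$ be one of its vertices and let $h$ be the degree of $x$ over $\F_p$. Then $h\mid fn$, and $h\leq B\leq2^s$ by Theorem \ref{thm_Main2}. For a prime $\ell\mid n$ we have $\operatorname{ord}_\ell h\leq s\leq\operatorname{ord}_\ell f$. For any other prime $\ell$ we have $\operatorname{ord}_\ell h\leq\operatorname{ord}_\ell(fn)=\operatorname{ord}_\ell f$. So $h\mid f$, and $x\in\F_Q$.

Each non-zero vertex therefore satisfies $x^{nd}=N(x)^d=1$. So the order of the subgraph is at most $nd+1\leq n^2+1<3n^2/2$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_Theta}]
Let $n=\lfloor\sqrt{2m/3}\rfloor\geq2$, and take $p=2$ and $d=1$. By Corollary \ref{cor_Fixedp}, there are infinitely many $Q=2^f$ with $\omega(G_{Q-1}(Q^n))<3n^2/2\leq m$. This gives the lower bound.

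For completeness we recall the proof of the upper bound, for any $m\geq3$. Let $\chi$ be a character of $\F_q^*$ of order $k$, and set $\chi^0(0)=1$ and $\chi^j(0)=0$ for $0<j<k$. For distinct $x_1,\dots,x_t\in\F_q$, Proposition \ref{prop_Weil} gives
\begin{equation*}
\sum_{x\in\F_q}\prod_{a=1}^t\frac1k\sum_{j=0}^{k-1}\chi^j(x-x_a)\geq\frac{q}{k^t}-(t-1)\sqrt q.
\end{equation*}
The terms with $x\in\{x_1,\dots,x_t\}$ contribute at most $t/k$, and the remaining terms count the common neighbors of the $x_a$. So a common neighbor exists if $\sqrt q\geq tk^t$. Adding one vertex at a time, we conclude that
\begin{equation}\label{for_WeilThreshold}
\mathcal{K}_m(G_k(q))>0\qquad\textup{whenever}\qquad q\geq(m-1)^2k^{2m-2}.
\end{equation}
Hence $\theta_m\leq2m-2$.
\end{proof}

\section{Proofs of Theorem \ref{thm_Main4} and Corollary \ref{cor_Triangles}}\label{sec_Triangles}
Moving a triangle so that it contains $0$ and $1$, we see that $\mathcal{K}_3(G_k(q))=0$ if and only if there is no $x$ with $x,1-x\in S_k$. The following lemma is a form of the classical fact that the subgroup of order $q^2+1$ of a Singer group of $PG(3,q)$ has ovoids as its orbits (see Ebert \cite{E}). We include the short proof.

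\begin{lemma}\label{lem_Ovoid}
If $x$ and $1-x$ are both $(q+1)$-th powers in $\F_{q^4}^*$, then $x\in\F_q$.
\end{lemma}

\begin{proof}
Write $\bar x=x^{q^2}$. An element $y\in\F_{q^4}^*$ is a $(q+1)$-th power if and only if $y^{(q^2+1)(q-1)}=1$, that is, $y\bar y\in\F_q$. So $x\bar x$ and $(1-x)(1-\bar x)$ lie in $\F_q$, and hence so does $x+\bar x$. Thus $x$ is a root of a quadratic polynomial over $\F_q$, which gives $\bar x=x$. Now $2x$ and $x^2$ both lie in $\F_q$. The first gives $x\in\F_q$ when $q$ is odd, and the second does when $q$ is even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_Main4}]
Let $h=(q^2+1)/\gcd(2,q-1)$, which is coprime to $q-1$. The group $S_{k'}\subseteq\F_{q^4}^*$ has order
\begin{equation*}
\frac{q^4-1}{k'}=h\cdot\frac{q-1}{k}.
\end{equation*}
So $S_{k'}\cap\F_q^*$ has order $(q-1)/k$ and equals $S_k$. In particular $-1\in S_{k'}$, so $(k',q^4)$ is admissible. Suppose $x,1-x\in S_{k'}$. Since $q+1$ divides $k'$, Lemma \ref{lem_Ovoid} gives $x\in\F_q$. Then $x,1-x\in S_k$, contrary to $\mathcal{K}_3(G_k(q))=0$.
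\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_Triangles}]
The graph $G_3(16)$ is triangle-free, by \cite{GG} or by Lemma \ref{lem_Ovoid} with $q=2$. Applying Theorem \ref{thm_Main4} repeatedly gives $\mathcal{K}_3(G_k(q))=0$ for all $s$. Since $3\sum_{i<s}4^i=4^s-1$,
\begin{equation*}
k^3=\frac q2\prod_{i=0}^{s-1}\big(1+2^{-4^i}\big)^3<\frac q2\,(1.6)^3<\frac{q}{0.48}.
\end{equation*}
Together with (\ref{for_WeilThreshold}), this gives $3\leq\theta_3\leq4$.

For $p\geq5$, start instead from $G_{(p-1)/2}(p)$, which is a cycle of length $p$. After $s$ applications of Theorem \ref{thm_Main4} we have $q=p^{4^s}$ and $k=2^{s-1}(p-1)\prod_{i<s}(p^{4^i}+1)$. So $\log k=\frac13\log q+O_p(s)$, as required.
\end{proof}

\section{Connections to Multicolor Ramsey Numbers}\label{sec_Ramsey}
Coloring each pair of elements of $\F_q$ by the coset of $S_k$ containing its difference splits the complete graph into $k$ copies of $G_k(q)$. So $\mathcal{K}_m(G_k(q))=0$ implies that the $k$-color Ramsey number satisfies $R_k(m)>q$, as explained in \cite[\S7]{DM}. The exponent $\theta_m$ measures the best bound this method can give for large $k$. Corollary \ref{cor_Theta} shows that $\theta_m$ grows like a power of $m$, and Corollary \ref{cor_Triangles} shows that the coloring of Greenwood and Gleason belongs to an infinite family of triangle-free $k$-colorings on about $k^3/2$ vertices.

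These colorings give no new Ramsey bounds. Indeed, (\ref{for_WeilThreshold}) shows that no coloring by power residues can do so when $m$ is fixed and $k$ is large, since $R_k(m)>k^{km/80}$ by a theorem of Yang and Mao \cite{YM}.

We have not determined $\theta_m$ for any $m$. We expect it to grow linearly. Theorem \ref{thm_Sharp} shows that a proof using the graphs (\ref{for_Setup}) would have to depend on $d$ or on the characteristic, which Proposition \ref{prop_Key}(a) does not.

\end{document}
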